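\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\lc}{\operatorname{LC}_n}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\PPf}{\Pi^{\circ,m}\langle f\rangle}

\begin{document}

\title[The higher-order functional Zhang inequality]{A Short Proof of the Higher-Order Zhang Inequality for Log-concave Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Langharst, Mar\'in Sola, and Ulivelli proved an $m$th-order version of Zhang's projection inequality for log-concave functions and determined its extremizers. We give a short, self-contained proof of their theorem, equality case included, by working with a single convex set, the epigraph. The inequality follows from Pr\'ekopa's inequality and Fatou's lemma. In the case of equality, a dimension count shows that the epigraph has at most $n+1$ tangent hyperplanes and is therefore a simplicial cone. We use no variational formula, no equality case of another inequality, and no prior characterization of simplices.
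\end{abstract}

\maketitle

\section{Introduction}

Among the convex bodies $K\subset\R^n$ of a given volume, simplices have the polar projection body $\Pi^\circ K$ of least volume. This is Zhang's projection inequality \cite{Zhang91}:
\[
\frac{1}{n^n}\binom{2n}{n}\leq \vol_n(K)^{n-1}\vol_n(\Pi^\circ K).
\]
Alonso-Guti\'errez, Bernu\'es, and Gonz\'alez Merino \cite{ABG20} extended it to log-concave functions. In another direction, Haddad, Langharst, Putterman, Roysdon, and Ye \cite{HLPRY25} carried it over to Schneider's $m$th-order setting \cite{Sch70}, where a body is intersected with $m$ of its translates. Our subject is the common generalization found by Langharst, Mar\'in Sola, and Ulivelli \cite{LMU}.

\subsection{The higher-order inequality for log-concave functions.}
Let $\lc$ be the class of upper semi-continuous, log-concave functions $f:\R^n\to[0,\infty)$ with $0<\|f\|_1<\infty$. The gauge of a convex body $K$ containing the origin $o$ is $\|x\|_K=\inf\{t>0:x\in tK\}$. We allow $o\in\partial K$, in which case the gauge is infinite at some points. The outer unit normal of a convex set $K$ is denoted by $n_K$.

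For $\bar x=(x_1,\dots,x_m)\in(\R^n)^m=\R^{nm}$, put $x_0=o$ and
\[
h_{\bar x}(u)=\max_{0\leq i\leq m}\langle u,-x_i\rangle .
\]
As in \cite{LMU}, the $m$th-order covariogram of $f\in\lc$ is
\[
g_{f,m}(\bar x)=\int_{\R^n}\min_{0\leq i\leq m}f(y-x_i)\dd y,
\]
and the $m$th-order polar projection body $\PPf\subset\R^{nm}$ is defined by the gauge
\begin{equation}\label{eq:gauge}
\|\bar x\|_{\PPf}=\int_{\R^n}h_{\bar x}(-\nabla f)\dd y+\int_{\partial\supp(f)}h_{\bar x}(n_{\supp(f)})\,f\dd\HH^{n-1}.
\end{equation}
The result we reprove is \cite[Theorem 1.3]{LMU}.

\begin{theorem}[Langharst, Mar\'in Sola, and Ulivelli]\label{t:main}
Let $n,m\in\N$ and $f\in\lc$. Then
\begin{equation}\label{eq:main}
\frac{1}{(nm)!}\int_{\R^{nm}}g_{f,m}(\bar x)\dd\bar x\leq\|f\|_1^{nm+1}\,\vol_{nm}(\PPf).
\end{equation}
The functions attaining equality are exactly those of the form
\begin{equation}\label{eq:extremal}
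f(x)=\|f\|_\infty\,e^{-\|x-x'\|_{\Delta}},
\end{equation}
where $x'\in\R^n$ and $\Delta$ is an $n$-dimensional simplex with $o\in\Delta$.
\end{theorem}

\subsection{Earlier proofs and the present one.}
In \cite{LMU}, inequality \eqref{eq:main} is obtained by integrating the bound
\begin{equation}\label{eq:bound}
g_{f,m}(\bar x)\leq\|f\|_1\exp\left(-\frac{\|\bar x\|_{\PPf}}{\|f\|_1}\right),\qquad \bar x\in\R^{nm},
\end{equation}
whose prototype for convex bodies is due to Schmuckenschl\"ager \cite{Schm92}. We keep this last step, and we also keep Pr\'ekopa's inequality as the source of \eqref{eq:bound}. We replace the two parts of the argument where the work lies.

The first part is to bring the gauge \eqref{eq:gauge} into \eqref{eq:bound}. This is done in \cite{LMU} by computing the radial derivative of $g_{f,m}$ at the origin. The computation uses a co-area formula of Rotem \cite{Rot23}, the derivative formula for convex bodies from \cite{HLPRY25}, and a differentiation under the integral sign based on Wulff shapes and Aleksandrov's variational lemma. However, only a one-sided estimate is needed. The two terms of \eqref{eq:gauge} form a single integral over the boundary of the epigraph $L$ of $-\log f$, and the estimate then follows from Fatou's lemma in polar coordinates.

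The second and harder part is the equality case. In \cite{LMU} it is quoted from \cite[Lemma 2.4.2]{ABG20}, whose proof tracks equality through a Pr\'ekopa--Leindler argument in the height variable and through the Brunn--Minkowski inequality on the level sets. We look instead at the covariogram at infinity. Its rate of decay shows that $L\cap(L+x)$ is a translate of $L$ for each horizontal vector $x$. This puts the functions $|\langle u,\cdot\rangle|$, where $u$ runs over the horizontal parts of the normals of $L$, in a space of dimension at most $n+1$. They are linearly independent, so $L$ has at most $n+1$ normals. The exponential profile and the simplex in \eqref{eq:extremal} are obtained together.

Several ingredients have precedents. The epigraph with the weight $e^{-t}$ is used in \cite{AAGJV,ABG20b}, and Ulivelli \cite{Uli} uses its weighted surface area measure to study first variations. Polar coordinates are the basis of the approach to Aleksandrov's lemma in \cite{HLYZ}, and weighted covariograms of convex bodies are differentiated in \cite{LRZ22,LPRY}. Our Lemma~\ref{l:count} is a relative of the characterizations of simplices and simplicial cones by intersections of translates, due to Rogers and Shephard \cite{RS57} and to Choquet and Kendall \cite{Ken62}; see also \cite{Sol11}. We rely on none of these results. For $m=1$, other proofs of the inequality go through functional \cite{ABG20b} and discrete \cite{AS26} versions of Berwald's inequality.

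\subsection{Radial mean bodies.}
Theorem~\ref{t:main} is also derived in \cite{LMU} from a chain of inclusions, modelled on that of Gardner and Zhang \cite{GZ98}. For $p>-1$, the radial mean body $R^m_pf\subset\R^{nm}$ has the radial function
\[
\rho_{R^m_pf}(\bar\theta)=\left(\int_0^\infty(-\psi'(r))\,r^p\dd r\right)^{1/p},\qquad\text{where }\psi(r)=\frac{g_{f,m}(r\bar\theta)}{\|f\|_1}.
\]
Here and below, the value at $p=0$ is the limit as $p\to0$. One more paragraph of argument gives this chain too; it is \cite[Theorem 1.6]{LMU}.

\begin{theorem}[Langharst, Mar\'in Sola, and Ulivelli]\label{t:chain}
If $f\in\lc$ and $-1<p<q<\infty$, then
\[
\Gamma(q+1)^{-1/q}R^m_qf\subseteq\Gamma(p+1)^{-1/p}R^m_pf\subseteq\|f\|_1\,\PPf .
\]
Each inclusion is an equality exactly when $f$ has the form \eqref{eq:extremal}.
\end{theorem}

\medskip

Section~\ref{sec:prelim} lists the textbook facts we use and rewrites the problem on the epigraph. Theorem~\ref{t:main} is proved in Section~\ref{sec:main}, and Theorem~\ref{t:chain} in Section~\ref{sec:radial}.

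\section{Preliminaries}\label{sec:prelim}

We write points of $\R^{n+1}$ as $z=(y,t)$, call $t$ the \emph{height} of $z$, and identify $\R^n$ with $\R^n\times\{0\}$. The formula for $h_{\bar x}$ then makes sense on $\R^{n+1}$, where it ignores the height. Let $\mu$ be the measure $e^{-t}\dd y\dd t$, so that
\begin{equation}\label{eq:shift}
\mu(E+a)=e^{-s}\mu(E)\quad\text{if $a\in\R^{n+1}$ has height $s$.}
\end{equation}
A boundary point of a closed convex set with non-empty interior is \emph{regular} if exactly one supporting hyperplane passes through it. This hyperplane and the corresponding half-space are called \emph{tangent}. Almost every boundary point is regular. Besides the area formula, we need three classical facts.

\begin{enumerate}
\item[(A)] For $f\in\lc$ there are $\alpha,\beta>0$ such that $f(y)\leq e^{\alpha-\beta|y|}$ on $\R^n$ \cite[Lemma 2.2.1]{BGVV}.
\item[(B)] Pr\'ekopa's inequality \cite{Pre71}: since $\mu$ has a log-concave density,
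\[
\mu((1-r)E+rF)\geq\mu(E)^{1-r}\mu(F)^r
\]
for convex sets $E,F$ of finite measure and $0<r<1$.
\item[(C)] A closed convex set with non-empty interior is the intersection of its tangent half-spaces \cite[Theorem 18.8]{Roc70}.
\end{enumerate}

\subsection{The epigraph of a log-concave function}
Fix $f=e^{-\varphi}\in\lc$ and let
\[
L=\{(y,t)\in\R^{n+1}:t\geq\varphi(y)\}.
\]
This is a closed convex set with non-empty interior, and (A) says that
\begin{equation}\label{eq:coercive}
L\subseteq\{(y,t):t\geq\beta|y|-\alpha\}.
\end{equation}

\begin{lemma}\label{l:dictionary}
We have $\|f\|_1=\mu(L)$ and, for every $\bar x\in\R^{nm}$,
\[
g_{f,m}(\bar x)=\mu\Big(\bigcap_{i=0}^m(L+x_i)\Big),\qquad
\|\bar x\|_{\PPf}=\int_{\partial L}h_{\bar x}(n_L)\,e^{-t}\dd\HH^n .
\]
The last integral is positive if $\bar x\neq\bar o$.
\end{lemma}

\begin{proof}
The first two identities follow by integrating in $t$. For the third, put $\Omega=\supp(f)$. The boundary of $L$ consists of the graph of $\varphi$ over $\inte\Omega$ and the wall $\{(y,t):y\in\partial\Omega,\ t\geq\varphi(y)\}$. On the graph, $n_L\dd\HH^n=(\nabla\varphi,-1)\dd y$ and $e^{-t}\nabla\varphi=-\nabla f$, which gives the first term of \eqref{eq:gauge}. On the wall, $n_L=(n_\Omega,0)$ almost everywhere, and integrating in $t$ gives the second term.

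If $x_i\neq o$, consider the points $z\in\partial L$ for which the ray $z+(0,\infty)x_i$ meets $\inte L$. They form a relatively open subset of $\partial L$, which is non-empty by \eqref{eq:coercive}. On it, $h_{\bar x}(n_L)\geq\langle n_L,-x_i\rangle>0$.
\end{proof}

Translating $L$ in $\R^{n+1}$ amounts to translating $f$ and multiplying it by a positive constant. This multiplies the three quantities in Lemma~\ref{l:dictionary} by the same factor, so it affects neither \eqref{eq:bound} nor equality in \eqref{eq:bound}.

\section{Zhang's projection inequality on the epigraph}\label{sec:main}

\subsection{The exponential bound}

\begin{proposition}\label{p:bound}
Inequality \eqref{eq:bound} holds for every $f\in\lc$.
\end{proposition}

\begin{proof}
We may assume that $o\in\inte L$ and $g_{f,m}(\bar x)>0$. Write $g_{f,m}(\bar x)=e^{-\delta}\mu(L)$; the claim is that $\|\bar x\|_{\PPf}\leq\delta\mu(L)$. Let $L_r=\bigcap_{i=0}^m(L+rx_i)\subseteq L$. For $0<r<1$, convexity gives $L_r\supseteq(1-r)L+rL_1$. Hence $\mu(L_r)\geq e^{-r\delta}\mu(L)$ by (B), and so
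\[
\mu(L\setminus L_r)\leq r\delta\mu(L).
\]

At a regular point $z=(y,t)\in\partial L$, put $p=\langle z,n_L(z)\rangle$ and $h=h_{\bar x}(n_L(z))$. Since $h$ is bounded and $p$ is bounded below by a positive constant, we have $rh<p$ for all such $z$ once $r$ is small. If $1-rh/p<\lambda<1$, then $\lambda z\in L\setminus L_r$, because for some $i$
\[
\langle\lambda z-rx_i,n_L(z)\rangle=\lambda p+rh>p .
\]
The map $(z,\lambda)\mapsto\lambda z$ is injective on $\partial L\times(0,1)$ and has Jacobian $\lambda^np$. Therefore
\[
\delta\mu(L)\geq\frac{\mu(L\setminus L_r)}{r}\geq\int_{\partial L}\left(\frac pr\int_{1-rh/p}^1\lambda^ne^{-\lambda t}\dd\lambda\right)\dd\HH^n(z).
\]
The expression in parentheses is non-negative and tends to $he^{-t}$ as $r\to0^+$. Fatou's lemma and Lemma~\ref{l:dictionary} give the claim.
\end{proof}

\begin{lemma}\label{l:simplex}
If $f$ has the form \eqref{eq:extremal}, then \eqref{eq:bound} is an equality for every $\bar x$.
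\end{lemma}

\begin{proof}
We may take $f=e^{-\|\cdot\|_\Delta}$, so that $\|f\|_1=n!\,\vol_n(\Delta)$. Write $\Delta=\{y:\langle u_j,y\rangle\leq c_j,\ 0\leq j\leq n\}$, where $|u_j|$ is the area of the $j$th facet. Then $\sum_ju_j=o$ and $\sum_jc_j=n\,\vol_n(\Delta)$. The vectors $\nu_j=(u_j,-c_j)$ form a basis of $\R^{n+1}$, and $L=\{z:\langle\nu_j,z\rangle\leq0\text{ for all }j\}$. Thus
\[
\bigcap_{i=0}^m(L+x_i)=\{z:\langle\nu_j,z\rangle\leq-h_{\bar x}(u_j)\text{ for all }j\}=L+a,
\]
where $a$ solves the equations $\langle\nu_j,a\rangle=-h_{\bar x}(u_j)$. Adding these equations shows that $a$ has height $s=\sum_jh_{\bar x}(u_j)/(n\,\vol_n(\Delta))$. By \eqref{eq:shift}, $g_{f,m}(\bar x)=e^{-s}\|f\|_1$.

The section at height $t>0$ of the $j$th facet of $L$ has area $t^{n-1}|u_j|$, and along this facet the height has a gradient of length $|u_j|/|\nu_j|$. The integral of $e^{-t}$ over the facet is therefore $(n-1)!\,|\nu_j|$. By Lemma~\ref{l:dictionary},
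\[
\|\bar x\|_{\PPf}=(n-1)!\sum_jh_{\bar x}(u_j)=s\|f\|_1.\qedhere
\]
\end{proof}

\subsection{Functions with an exponential covariogram}
Throughout this subsection we assume that for each $x\in\R^n\setminus\{o\}$ there is a number $N(x)>0$ such that
\begin{equation}\label{eq:exp}
\mu(L\cap(L+rx))=e^{-rN(x)}\mu(L)\qquad\text{for all }r>0 .
\end{equation}

\begin{lemma}\label{l:translate}
For each $x\in\R^n\setminus\{o\}$ there are $a,b\in\R^{n+1}$, both of height $N(x)$, such that $a-b=x$ and $L=(L-a)\cap(L-b)$.
\end{lemma}

\begin{proof}
For $k\in\N$, let $z_k$ be a lowest point of the non-empty closed set $L\cap(L+kx)$, and let $t_k$ be its height; such a point exists by \eqref{eq:coercive}. Again by \eqref{eq:coercive}, the part of $L$ above height $T$ has measure $O(T^ne^{-T})$ as $T\to\infty$. For fixed $\varepsilon>0$ and $T=k(N(x)+\varepsilon)$, this is less than $e^{-kN(x)}\mu(L)$ when $k$ is large. So \eqref{eq:exp} forces $\limsup_k t_k/k\leq N(x)$. By \eqref{eq:coercive} the sequence $z_k/k$ is then bounded, and a subsequence converges to a point $a$ of height $s\leq N(x)$. Put $b=a-x$.

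If $z\in L$, then $L$ contains $(1-\frac1k)z+\frac1kz_k$ and $(1-\frac1k)z+\frac1k(z_k-kx)$. In the limit, it contains $z+a$ and $z+b$. Thus
\[
L\subseteq L':=(L-a)\cap(L-b)=\big(L\cap(L+x)\big)-a .
\]
But $\mu(L')=e^{s-N(x)}\mu(L)\leq\mu(L)$ by \eqref{eq:shift} and \eqref{eq:exp}. Hence $s=N(x)$, and the open set $(\inte L')\setminus L$ has measure zero, so it is empty. Since $L'$ is the closure of its interior, $L'=L$.
\end{proof}

\begin{lemma}\label{l:count}
The set $L$ has at most $n+1$ tangent half-spaces, and $f$ has the form \eqref{eq:extremal}.
\end{lemma}

\begin{proof}
For each $x\neq o$, fix $a=a(x)$ and $b=b(x)$ as in Lemma~\ref{l:translate}, and write $a+b=(w(x),2N(x))$ with $w(x)\in\R^n$. Let $\nu=(u,-c)$ be a non-zero outer normal of $L$ at a regular point $z$. We claim that
\begin{equation}\label{eq:max}
\max\{\langle\nu,a\rangle,\langle\nu,b\rangle\}=0 .
\end{equation}
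Both numbers are non-positive, since $z+a,z+b\in L$. These two points cannot both lie in $\inte L$, for then $z$ would be interior to $(L-a)\cap(L-b)=L$. Say $z+a\in\partial L$. It is the midpoint of the segment $[z,z+2a]\subseteq L$, so a hyperplane supporting $L$ at $z+a$ passes through $z$. This hyperplane must be the tangent one at $z$. Hence $\langle\nu,a\rangle=0$, which proves \eqref{eq:max}.

Since $\langle\nu,a\rangle-\langle\nu,b\rangle=\langle u,x\rangle$, we can rewrite \eqref{eq:max} as $|\langle u,x\rangle|=-\langle\nu,a+b\rangle$, that is,
\begin{equation}\label{eq:key}
|\langle u,x\rangle|=2cN(x)-\langle u,w(x)\rangle\qquad\text{for all }x\neq o .
\end{equation}
Here $N$ and $w$ do not depend on $\nu$. As $N>0$, the vector $u$ determines $c$, and $u=o$ would force $\nu=o$. So we may normalize $|u|=1$, and it suffices to show that at most $n+1$ unit vectors $u$ occur.

For $n=1$ there are only two unit vectors. Let $n\geq2$. Then $u$ and $-u$ cannot both occur: adding their identities \eqref{eq:key} would make $|\langle u,\cdot\rangle|$ a constant multiple of $N$, although it vanishes at some but not all $x\neq o$. Thus the hyperplanes $u^\perp\subset\R^n$ are distinct. Given finitely many of them, each contains a non-zero point lying on none of the others. At that point its function $|\langle u,\cdot\rangle|$ is not differentiable, while the others are. So the functions $|\langle u,\cdot\rangle|$ are linearly independent on $\R^n\setminus\{o\}$. By \eqref{eq:key}, they all lie in the span of $N$ and the $n$ coordinates of $w$. There are therefore at most $n+1$ of them.

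By (C), $L$ is an intersection of at most $n+1$ half-spaces. By \eqref{eq:coercive} it contains no line, so their normals span $\R^{n+1}$ and hence form a basis. Thus $L=(x',t')+Q$, where $Q$ is the convex cone generated by $n+1$ linearly independent vectors. These vectors have positive height by \eqref{eq:coercive}, so
\[
Q=\{(y,t):t\geq0,\ y\in t\Delta\}
\]
for an $n$-dimensional simplex $\Delta$. Since $L$ is an epigraph, $(o,1)\in Q$, which means that $o\in\Delta$. Consequently $\varphi=t'+\|\cdot-x'\|_\Delta$, and this is \eqref{eq:extremal}.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
The function $g_{f,m}$ is continuous, because translations are continuous in $L^1(\R^n)$. In particular it is positive near $\bar o$, so Proposition~\ref{p:bound} and homogeneity show that the gauge \eqref{eq:gauge} is finite everywhere. Being convex, the gauge is continuous, and it is positive away from $\bar o$ by Lemma~\ref{l:dictionary}. Thus $\PPf$ is a convex body.

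Integrate \eqref{eq:bound}, using $\int_{\R^d}e^{-\|x\|_K}\dd x=d!\,\vol_d(K)$ with $d=nm$ and $K=\|f\|_1\PPf$. The result is \eqref{eq:main}. Both sides of \eqref{eq:bound} are continuous and integrable, so equality holds in \eqref{eq:main} if and only if it holds in \eqref{eq:bound} for every $\bar x$.

By Lemma~\ref{l:simplex}, this happens for the functions \eqref{eq:extremal}. Conversely, equality in \eqref{eq:bound} at the points $(rx,o,\dots,o)$ is \eqref{eq:exp} with
\[
N(x)=\frac{\|(x,o,\dots,o)\|_{\PPf}}{\|f\|_1}>0,
\]
and Lemma~\ref{l:count} then yields \eqref{eq:extremal}.
\end{proof}

\section{The inclusions between radial mean bodies}\label{sec:radial}

It remains to add the classical single-crossing argument behind inequalities of Berwald type; compare \cite[Lemma 2.1]{ABG20b}.

\begin{proof}[Proof of Theorem~\ref{t:chain}]
Fix a unit vector $\bar\theta$ and put $\lambda_p=\Gamma(p+1)^{-1/p}\rho_{R^m_pf}(\bar\theta)$. The function $\psi$ is continuous, is log-concave by (B), satisfies $\psi\leq\psi(0)=1$, and decays exponentially by \eqref{eq:bound}. In particular it is absolutely continuous, and $1-\psi(r)=O(r)$. For $\lambda>0$, let
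\[
I_p(\lambda)=\int_0^\infty\big(\psi(r)-e^{-r/\lambda}\big)r^{p-1}\dd r .
\]
Integration by parts gives $pI_p(\lambda)=\Gamma(p+1)(\lambda_p^p-\lambda^p)$ for $p\neq0$, and $I_0(\lambda)=\log(\lambda_0/\lambda)$. So $I_p(\lambda)$ always has the sign of $\lambda_p-\lambda$.

Take $\lambda=\|f\|_1/\|\bar\theta\|_{\PPf}$. By \eqref{eq:bound} we get $\lambda_p\leq\lambda$, strictly unless $\psi(r)\equiv e^{-r/\lambda}$. This is the second inclusion.

Now take $\lambda=\lambda_p$, so that $I_p(\lambda)=0$. If $\psi(r)\equiv e^{-r/\lambda}$, then $\lambda_q=\lambda_p$. Otherwise $\psi(r)-e^{-r/\lambda}$ takes both signs. Since $\log\psi(r)+r/\lambda$ is concave and vanishes at $0$, the sign changes exactly once, from positive to negative, at some $r_0>0$. Then
\[
I_q(\lambda)=\int_0^\infty\big(\psi(r)-e^{-r/\lambda}\big)\big(r^{q-p}-r_0^{q-p}\big)r^{p-1}\dd r<0,
\]
so $\lambda_q<\lambda_p$. This proves the first inclusion.

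Equality in either inclusion makes $\psi$ a decreasing exponential for every $\bar\theta$. This gives \eqref{eq:exp}, and Lemma~\ref{l:count} gives \eqref{eq:extremal}. The converse follows from Lemma~\ref{l:simplex}.
\end{proof}

\end{document}
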